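\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ty}{\tilde{\mathbf{y}}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
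\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{The Lagrange theorem for non-commutative continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a regular continued fraction over a free algebra which satisfies a quadratic equation $YAY+BY+YC+D=0$ is periodic up to units. The equations of $Y$ form the coordinate ring of an algebraic curve. Apart from one degenerate case, which we describe, the curve has two points at infinity, and periodicity means that their difference is torsion. Our main result says that either $Y$ comes from a Laurent series in a single polynomial, or the genus of the curve is at most one. Non-periodic examples of genus zero and one show that the bound is sharp. Over finite fields every non-degenerate quadratic continued fraction is periodic. We also prove that a double-sided continued fraction with symbols as coefficients is quadratic only if it is ultimately periodic, and we give both implications of the Serret and Galois theorems. This supplies the converses left open by Doliwa.
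\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Periodic continued fractions satisfy quadratic equations by a theorem of Euler, and for real numbers Lagrange proved the converse. For Laurent series in one variable the converse fails in general. It is replaced by a criterion which goes back to Abel~\cite{Abel}: the difference of the two points at infinity of a hyperelliptic curve should be torsion. Curves of every genus occur there; see~\cite{Schmidt}, and \cite{Zannier} for singular curves.

Continued fractions with non-commuting coefficients were studied by Wedderburn~\cite{Wedderburn} and Wynn~\cite{Wynn}, and were applied to quadratic operator equations in~\cite{BusbyFair}. Doliwa~\cite{Doliwa} developed the theory of double-sided fractions
\begin{equation} \label{eq:CF}
b_0+a_1\bigl(b_1+a_2(b_2+\cdots)^{-1}c_2\bigr)^{-1}c_1
\end{equation}
in Mal'cev--Neumann series. He showed that an ultimately periodic one satisfies an equation
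\begin{equation} \label{eq:quad}
YAY+BY+YC+D=0,
\end{equation}
and he proved one implication of the Serret theorem and of the Galois theorem. The converses, and in particular the conditions under which the Lagrange theorem holds, were left open. Later work in that direction concerns Pad\'e approximation and integrable systems~\cite{Doliwa-HP,DoliwaSiemaszko}. Lagrange theorems for quaternionic, octonionic and Heisenberg continued fractions were obtained by Lukyanenko and Vandehey~\cite{LV}. Their proof uses a discrete group acting on a locally compact space, and does not apply to free symbols.

We approach the problem through centralizers. By Bergman's theorem~\cite{Bergman} the centralizer of a non-constant element of a free algebra is a polynomial ring; for free group algebras see~\cite{Miasnikov,MM}. In the free skew field elliptic function fields occur~\cite{DerksenVolcic}, and Vol\v{c}i\v{c}~\cite{Volcic} has recently excluded higher genus. Those results concern single elements, whereas equation~\eqref{eq:quad} is a $2\times 2$ matrix, and for matrices there is no bound on the genus. We show that genus greater than one can only be inherited from the classical one-variable theory.

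\subsection{Plan of the paper}
In the rest of the Introduction we fix the setting and state the main theorem. Section~\ref{sec:2x2} contains the matrix description of regular continued fractions and the full Serret theorem. In Section~\ref{sec:ring} we study the ring of all equations satisfied by a continued fraction, and we prove the converse of Doliwa's Euler theorem for symbols. The points at infinity of the corresponding curve are described in Section~\ref{sec:infty}, and its genus is bounded in Section~\ref{sec:genus}. Section~\ref{sec:per} gives the consequences for periodicity, including the full Galois theorem. The examples are constructed in Section~\ref{sec:ex}.

\subsection{Mal'cev--Neumann series and their degree}
Let $\kk$ be a field, and let $\Gamma$ be the free group on two disjoint finite alphabets $\cX\neq\emptyset$ and $\cA$. Letters of $\cX$ have degree one and letters of $\cA$ have degree zero. Fix a two-sided invariant total order on $\Gamma$ in which $\deg g<\deg h$ implies $g<h$. Let $\DD$ be the division ring of series over $\Gamma$ such that every non-empty subset of the support has a largest element. A non-zero series $Y$ has a leading monomial $\lm Y\in\Gamma$, which is multiplicative. We put $\deg Y=\deg\lm Y$ and $\deg 0=-\infty$. The degree of a matrix is the largest degree of its entries. A sequence tends to zero if its degrees tend to $-\infty$, and $\DD$ is complete.

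The role of the integers is played by the subalgebra $R$ generated by $\cX$, $\cA$ and $\cA^{-1}$. Its units are the non-zero scalar multiples of group words in $\cA$. We shall often use the fact that \emph{a matrix over $R$ of negative degree is zero}. For $\cA=\emptyset$ we get the free algebra $R=\kk\langle\cX\rangle$. We need three classical results.
\begin{itemize}
\item[(F1)] (Cohn~\cite[Chapter 2]{Cohn}) Over $R=\kk\langle\cX\rangle$ submodules of free modules are free. If $pu+qv=0$ with $q\ne0$ and $(u,v)\ne(0,0)$, then $\deg(p+qb)<\deg q$ for some $b\in R$. Hence, by Euclid's algorithm, the kernel in $R^2$ of a non-zero row is a cyclic module.
\item[(F2)] (Bergman~\cite{Bergman}) The centralizer of a non-constant element of $\kk\langle\cX\rangle$ has the form $\kk[f]$.
\item[(F3)] (Tsen) For algebraically closed $\kk$, every finite-dimensional division algebra over $\kk(\tau)$ is commutative.
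\end{itemize}

\subsection{The main theorem}
\begin{Def}
An infinite fraction~\eqref{eq:CF} is \emph{regular} if $b_k\in R$, and for $k\geq1$ we have $\deg b_k\geq 1$ and $a_k,c_k$ are units of $R$. Its value in $\DD$ is also called regular. The value is \emph{quasi-periodic} if the regular fraction can be chosen ultimately periodic.
\end{Def}
Put $\by=(1,Y)^T$ and $\ty=(-Y,1)$. Equation~\eqref{eq:quad} says that
\begin{equation*}
\ty M\by=0,\qquad M=\begin{pmatrix} C&A\\-D&-B\end{pmatrix},
\end{equation*}
that is, $M$ preserves the line $\by\DD$. The equations of $Y$ with coefficients in $R$ therefore form an algebra $E(Y)\subset\Mat_2(R)$. Scalar matrices give the empty equation, and $Y$ is called \emph{quadratic} if $E(Y)\neq\kk$.

\begin{Def} \label{def:comm}
Let $R=\kk\langle\cX\rangle$. A regular $Y$ is \emph{of commutative type} if
\begin{equation*}
Y=(N_{21}+N_{22}\varphi)(N_{11}+N_{12}\varphi)^{-1},\qquad \varphi\in\kk((f^{-1})),
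\end{equation*}
where $f\in R$ is non-constant with centralizer $\kk[f]$, and $N\in\Mat_2(R)$ satisfies $N'N=p(f)I$ for some $N'\in\Mat_2(R)$ and some non-zero polynomial $p$. If moreover $\varphi$ is not quadratic over $\kk(f)$, then $Y$ is \emph{degenerate}.
\end{Def}
A degenerate $Y$ is quadratic only because $f\varphi=\varphi f$.

\begin{Th} \label{th:main}
Let $\kk$ be algebraically closed, let $R=\kk\langle\cX\rangle$, and let $Y$ be regular and quadratic.
\begin{enumerate}
\item[(i)] There are a smooth projective curve $\cC$ and points $\infty_\pm\in\cC$ such that $E(Y)$ is a subalgebra of finite codimension in the ring $\cO$ of functions regular outside $\infty_\pm$.
\item[(ii)] The two points coincide if and only if $Y$ is degenerate. Otherwise some function in $\cO$ has simple poles at both.
\item[(iii)] $Y$ is quasi-periodic if and only if it is non-degenerate and $\infty_+-\infty_-$ has finite order in the generalized Jacobian of $\operatorname{Spec}E(Y)\cup\{\infty_\pm\}$.
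\item[(iv)] If $Y$ is not of commutative type, then $\cC$ has genus zero or one. In genus zero $Y$ is then the image of a quasi-periodic fraction under a fractional-linear map with coefficients in $R$.
\end{enumerate}
For $\kk=\CC$ both genera in \textup{(iv)} occur with $Y$ not quasi-periodic.
\end{Th}
Extension of $\kk$ does not change the continued fraction of $Y$, so the theorem decides periodicity over any field.

\section{Regular continued fractions in terms of $2\times2$ matrices} \label{sec:2x2}
The equivalence transformation of \cite[Section 4]{Doliwa} replaces $b_k$ by $\gamma_kb_k\delta_k$, where the units $\gamma_k,\delta_k$ are defined by
\begin{equation} \label{eq:equiv}
\gamma_0=\delta_0=1,\qquad \gamma_{k-1}a_k\delta_k=\gamma_kc_k\delta_{k-1}=1.
\end{equation}
It preserves the convergents and brings a regular fraction to the simple form $[b_0,b_1,\dots]$, with $a_k=c_k=1$. We use this form from now on. The right and left denominators
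\begin{equation*}
B_n=B_{n-1}b_n+B_{n-2},\qquad \tilde B_n=b_n\tilde B_{n-1}+\tilde B_{n-2},
\end{equation*}
with $B_{-1}=\tilde B_{-1}=0$ and $B_0=\tilde B_0=1$, have degree $s_n=\deg b_1+\dots+\deg b_n$. Consecutive convergents differ by $\pm\tilde B_{n-1}^{-1}B_n^{-1}$ \cite[Section 2]{Doliwa}, so the fraction converges to some $Y$. Its tails satisfy $Y_n=b_n+Y_{n+1}^{-1}$, and $b_n$ is the \emph{integer part} of $Y_n$, that is, the only element of $R$ with $\deg(Y_n-b_n)<0$. The simple form is therefore unique. Transformation~\eqref{eq:equiv} multiplies tails by units, so $Y$ is quasi-periodic exactly when
\begin{equation} \label{eq:qp}
Y_{n+P}=\alpha Y_n\beta \qquad\text{for some } n\geq0,\ P\geq1 \text{ and units }\alpha,\beta .
\end{equation}

Let $\be_1,\be_2$ be the standard columns, and put
\begin{equation*}
T_n=\begin{pmatrix}0&1\\1&b_0\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&b_{n-1}\end{pmatrix}\in GL_2(R),\qquad U_n=Y_1\cdots Y_n,\qquad \tilde U_n=Y_n\cdots Y_1 .
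\end{equation*}
Then $\deg U_n=\deg\tilde U_n=s_n$. Induction gives $T_n(1,Y_n)^T=\by U_n$ and
\begin{equation} \label{eq:T}
\begin{aligned}
T_n^{-1}\by&=(U_n^{-1},U_{n-1}^{-1})^T, & \ty T_n&=(-1)^n(-\tilde U_{n-1}^{-1},\tilde U_n^{-1}),\\
\be_1^TT_n&=(B_{n-2},B_{n-1}), & T_n^{-1}\be_2&=(-1)^n(-\tilde B_{n-1},\tilde B_{n-2})^T .
\end{aligned}
\end{equation}
In particular $T_n^{-1}\by$ and $\ty T_n$ tend to zero. It follows that
\begin{equation} \label{eq:irr}
\ty v\neq0\quad\text{and}\quad r\by\ne0\qquad\text{for all non-zero columns $v$ and rows $r$ over $R$.}
\end{equation}

Let $\bar Y$ be a second regular element, and let $G\in\Mat_2(R)$ satisfy $G\by=\bar\by\lambda$ with $\lambda\in\DD$. Then also $(-\bar Y,1)G=\mu\ty$ for some $\mu\in\DD$. From $I=\by\be_1^T+\be_2\ty$ we get $G=\bar\by\lambda\be_1^T+\be_2\mu\ty+\bar\by G_{12}\ty$. Hence, as $m,n\to\infty$,
\begin{equation} \label{eq:G}
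\bar T_m^{-1}GT_n=\begin{pmatrix}\bar U_m^{-1}\\ \bar U_{m-1}^{-1}\end{pmatrix}\lambda\,(B_{n-2},B_{n-1})
\pm\begin{pmatrix}-\tilde{\bar B}_{m-1}\\ \tilde{\bar B}_{m-2}\end{pmatrix}\mu\,(-\tilde U_{n-1}^{-1},\tilde U_n^{-1})+o(1).
\end{equation}

The following is the full Serret theorem; for one variable compare~\cite{Schmidt}.
\begin{Prop} \label{prop:Serret}
Regular elements $Y,\bar Y$ satisfy $G\by\in\bar\by\DD$ for some $G\in GL_2(R)$ if and only if $\bar Y_m=\alpha Y_n\beta$ for some $m,n$ and units $\alpha,\beta$.
\end{Prop}
\begin{proof}
If the tails are related in this way, take $G=\bar T_m\diag(\beta^{-1},\alpha)T_n^{-1}$.

Conversely, passing to $G^{-1}$ if necessary, assume $\deg\lambda+\deg\mu\leq0$. For large $n$ choose $m$ with $\bar s_{m-1}\leq s_{n-1}+\deg\lambda<\bar s_m$. All three terms in the $(1,2)$ entry of \eqref{eq:G} then have negative degree, so the entry vanishes. Thus $\bar T_m^{-1}GT_n=\left(\begin{smallmatrix}\alpha&0\\ \gamma&\beta\end{smallmatrix}\right)$, where $\alpha,\beta$ are units, and $\bar Y_m=(\gamma+\beta Y_n)\alpha^{-1}$. Removing the integer parts and inverting we get $\bar Y_{m+1}=\alpha Y_{n+1}\beta^{-1}$.
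\end{proof}

\section{The ring of quadratic equations} \label{sec:ring}
Fix a regular $Y$ and write $E=E(Y)$. Each $M\in E$ has two eigenvalues, given by $M\by=\by\lambda$ and $\ty M=\mu\ty$. By \eqref{eq:irr} both $M\mapsto\lambda$ and $M\mapsto\mu$ are embeddings of $E$ in $\DD$. Non-zero elements of $E$ are triangular in the basis $\by,\be_2$, and so they are invertible over $\DD$. We write
\begin{equation*}
\deg_+M=\deg\lambda,\qquad \deg_-M=\deg\mu,\qquad M_n=T_n^{-1}MT_n .
\end{equation*}
Formula \eqref{eq:G} with $\bar Y=Y$ and $m=n$ gives the reduction of equations.
\begin{Lem} \label{lem:red}
Let $0\neq M\in E$ and $d=\max(\deg_+M,\deg_-M)$. For large $n$ we have $\deg M_n\leq d$, so $d\geq0$, and the off-diagonal entries of $M_n$ have degree less than $d$. If $\deg_+M=\deg_-M$, both diagonal entries have degree $d$.
\end{Lem}

Next we compare leading terms, as is usual in the study of centralizers \cite{Bergman,Cohn,Miasnikov}. Consider the one-sided infinite reduced words
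\begin{equation*}
\omega_-=(\lm b_1)^{-1}(\lm b_2)^{-1}\cdots,\qquad \omega_+=\cdots(\lm b_2)^{-1}(\lm b_1)^{-1}.
\end{equation*}
They are well defined, because only letters of degree zero can cancel.
\begin{Lem} \label{lem:lm}
For $0\ne M\in E$ we have $(\lm\mu)\,\omega_-=\omega_-$ and $\omega_+\lm\lambda=\omega_+$.
\end{Lem}
\begin{proof}
Put $g_n=\lm\tilde B_n=\lm\tilde U_n$, so that $g_n^{-1}$ tends to $\omega_-$. Let $0\neq v\in R^2$. Since $v=\by v_1+\be_2\ty v$, the first entry of $T_{m+1}^{-1}v$ equals $\pm\tilde B_m\ty v+o(1)$. This entry lies in $R$. Thus for large $m$ we have $\lm(\ty v)=g_m^{-1}u$, where $u$ contains no letter of $\cX^{-1}$. Consequently every prefix of $\lm(\ty v)$ ending in such a letter is a prefix of $\omega_-$.

For $v=MT_n\be_2$ we have $\lm(\ty v)=(\lm\mu)g_n^{-1}$. Letting $n\to\infty$ gives the first equality. The second is obtained in the same way from rows.
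\end{proof}
The stabilizer of an infinite reduced word in $\Gamma$ is trivial unless the word is ultimately periodic. In that case it is generated by a conjugate of the shortest period. The periods of $\omega_\pm$ have non-zero degree, so \emph{the degrees of $\lambda$ and $\mu$ determine their leading monomials}.

\begin{Prop} \label{prop:Pell}
A regular $Y$ is quasi-periodic if and only if $E$ has a non-scalar unit.
\end{Prop}
\begin{proof}
If \eqref{eq:qp} holds, then $T_{n+P}\diag(\beta^{-1},\alpha)T_n^{-1}$ is a unit of $E$ with $\deg_\pm=\pm(s_{n+P}-s_n)$. Conversely, apply the proof of Proposition~\ref{prop:Serret} to a unit $G$ of $E$. If $m\neq n$ we get \eqref{eq:qp}. If $m=n$, then $\lambda=U_n\alpha U_n^{-1}$ has degree zero, so $\lm\lambda=1$. The unit $\alpha$ is then a scalar, and so are $\lambda$ and $G$.
\end{proof}

For fractions whose coefficients are symbols, the Lagrange theorem holds without any additional condition.
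\begin{Th} \label{th:symbols}
Let $a_k,c_k\in\cA$ and $b_k\in\cX$ for $k\geq1$. The fraction \eqref{eq:CF} satisfies a non-trivial equation \eqref{eq:quad} over $R$ if and only if the sequence $(a_k,b_k,c_k)$ is ultimately periodic.
\end{Th}
\begin{proof}
Sufficiency is Doliwa's theorem, and is contained in Proposition~\ref{prop:Pell}. Let $M\in E$ be non-scalar. After subtracting a suitable scalar we have $\lm\mu\neq1$, so $\omega_-$ is ultimately periodic. The same holds for $\omega_+$. By \eqref{eq:equiv}, in terms of the original coefficients,
\begin{equation*}
\omega_-=a_1b_1^{-1}a_2b_2^{-1}\cdots,\qquad\omega_+=\cdots b_2^{-1}c_2b_1^{-1}c_1 . \qedhere
\end{equation*}
\end{proof}

\begin{Prop} \label{prop:curve}
Let $\kk$ be algebraically closed and $E\neq\kk$. Then $E$ is commutative, and its field of fractions $F$ is the function field of a smooth projective curve $\cC$. There are points $\infty_\pm\in\cC$ and positive integers $\kappa_\pm$ with $\deg_\pm=-\kappa_\pm\operatorname{ord}_{\infty_\pm}$. The set $S$ of poles of elements of $E$ is contained in $\{\infty_\pm\}$, and $E$ has finite codimension in the ring of functions regular outside $S$.
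\end{Prop}
\begin{proof}
Let $E_d=\{M\in E:\deg_\pm M\leq d\}$. Degrees determine leading monomials, and $E_{-1}=0$ by Lemma~\ref{lem:red}. Hence $\dim E_d\leq2(d+1)$. If non-zero $M,M'\in E_c$ had $ME\cap M'E=0$, then $\dim E_{d+c}\geq2\dim E_d$ for all $d$, which is impossible. So $E$ is an Ore domain, and $\mu$ embeds its division ring of fractions $F$ in $\DD$.

The leading monomials of $F$ form an infinite cyclic group. Choose $\pi\in F$ of negative degree whose leading monomial generates it. Subtracting leading terms successively gives $F\subset\kk((\pi))$, so $F$ is commutative. For non-scalar $M\in E_d$, the dimension bound allows at most $2d$ elements of $E$ independent over $\kk[M]$. Thus $F$ is finite over $\kk(M)$. The non-trivial valuations $-\deg_\pm$ define the points $\infty_\pm$.

A finitely generated subalgebra of $E$ with fraction field $F$ has finite codimension in its normalization, which is the ring of functions regular outside its poles. If one of these poles differed from $\infty_\pm$, the Riemann--Roch theorem would give a non-zero element of $E_{-1}$. The last assertion follows.
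\end{proof}

\section{The points at infinity} \label{sec:infty}
In this section and the next one, $\kk$ is algebraically closed, $R=\kk\langle\cX\rangle$, and $Y$ is regular and quadratic. For non-scalar $M\in E$ let $\cZ(M)\supset E$ be its centralizer in $\Mat_2(R)$. We let an indeterminate $\tau$ act on $R^2$ and on $\cZ(M)$ as $M$. Both are torsion-free $\kk[\tau]$-modules. Put
\begin{equation*}
\hat\cZ(M)=\kk(\tau)\otimes_{\kk[\tau]}\cZ(M)\subset\Mat_2(\DD).
\end{equation*}

\begin{Lem} \label{lem:comm}
Let $Y$ be of commutative type. If $\varphi$ is quadratic over $\kk(f)$, then $F\cong\kk(f,\varphi)$ and $\infty_\pm$ are two distinct simple poles of $f$. Otherwise $F\cong\kk(f)$ and $\infty_+=\infty_-$. In both cases $S=\{\infty_\pm\}$, and the elements of $E\cap\kk(f)$ have non-commutative centralizers.
\end{Lem}
\begin{proof}
Multiplying $N'$ by $f$, assume that $p$ is non-constant. Then $M=NN'=Np(f)N^{-1}$ belongs to $E$. For $G\in\cZ(M)$ the entries of $N'GN$ commute with $p(f)$, so they lie in $\kk[f]$ by (F2). Conversely $N\Mat_2(\kk[f])N'\subset\cZ(M)$. Hence $\hat\cZ(M)=N\Mat_2(\kk(f))N^{-1}$, and $N^{-1}FN$ consists of the matrices over $\kk(f)$ with eigenvector $(1,\varphi)^T$.

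By \eqref{eq:irr}, $\varphi\notin\kk(f)$. These matrices are therefore scalar over $\kk(f)$ unless $\varphi$ is quadratic, in which case they form a copy of $\kk(f,\varphi)$. Up to conjugation in $\DD$, the elements $\lambda$ and $\mu$ are their two eigenvalues in $\kk((f^{-1}))$. In the quadratic case this gives the two embeddings of $\kk(f,\varphi)$, which are distinct since $\kk((f^{-1}))$ is separable over $\kk(f)$. Finally $\deg_\pm M>0$, and $E\cap\kk(f)$ commutes with $N\Mat_2(\kk[f])N'$.
\end{proof}

The classical proof of the Lagrange theorem applies the pigeonhole principle to the reduced equations $M_n$. The next lemma replaces that step. It uses the cofactor operators known from the theory of rational series~\cite{BR,Cohn}.
\begin{Lem} \label{lem:bounded}
Let $M\in E$ be non-scalar. There is a constant $c$ such that, for all large $n$, the $\kk[\tau]$-module $\{G\in\Mat_2(R):MG=GM_n\}$ has finite rank and is spanned over $\kk(\tau)$ by its elements of degree at most $c$. The same holds for the equation $M_nG=GM$.
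\end{Lem}
\begin{proof}
By Lemma~\ref{lem:red}, the degrees of $M$ and $M_n$ are at most some $d$. Put $\mathcal F=\kk(\tau)\otimes_{\kk[\tau]}R^2$, and let $W_j\subset\mathcal F$ be the $\kk(\tau)$-span of the columns of degree at most $j$. The submodule $\bigoplus_{x\in\cX}R^2x$ has finite codimension in $R^2$. Therefore each $v\in\mathcal F$ has a unique expression $v=\sum_x\sigma_x(v)x$, and the operators $\sigma_x$ are $\kk(\tau)$-linear. If $M^0$ is the constant term of $M$, the identities $\tau\be_a-M^0\be_a=(M-M^0)\be_a$ show that $\sigma_x(\be_a)\in W_d$. Hence $W_d$ is invariant under the $\sigma_x$, and every vector is sent into $W_d$ by all sufficiently long products of them. Also $\dim W_d\leq\nu$, where $\nu$ is twice the number of words of length at most $d$.

Define $\mathcal F'$ and $W_d'$ in the same way from $M_n$. A solution $G$ induces a map $\mathcal F'\to\mathcal F$ commuting with the $\sigma_x$. These operators act nilpotently on $(GW_d'+W_d)/W_d$, so their products of length $\nu$ annihilate that space. Thus the columns of $G$ lie in $W_{d+\nu}$.

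Fix bases of $W_{d+\nu}$ and $W_{2d+\nu}$ consisting of columns over $R$. The equation $MG=GM_n$ becomes a linear system over $\kk(\tau)$ of fixed size. Its coefficients lie in a finite-dimensional $\kk$-subspace of $\kk(\tau)$ independent of $n$. By Cramer's rule its solution space has a basis of polynomial vectors of bounded degree, and these give matrices $G$ of bounded degree. For the second equation apply the anti-automorphism of $\Mat_2(R)$ which transposes matrices and reverses words.
\end{proof}

\begin{Prop} \label{prop:dich}
If $Y$ is not of commutative type, then $\cZ(M)=E$ for every non-scalar $M\in E$. Moreover $\infty_+\neq\infty_-$, $S=\{\infty_\pm\}$ and $\kappa_+=\kappa_-$.
\end{Prop}
\begin{proof}
Write $\cZ$ and $\hat\cZ$ for $\cZ(M)$ and $\hat\cZ(M)$. By Lemma~\ref{lem:bounded}, $\hat\cZ$ is finite-dimensional over $\kk(\tau)$, and for every large $n$ it has a basis of matrices $Z_n=GT_n^{-1}\in\cZ$ with $\deg G\leq c$. They satisfy
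\begin{equation} \label{eq:Zn}
\deg Z_n\by\leq c-s_{n-1},\qquad \deg Z_n\be_2\leq c+s_{n-1}.
\end{equation}

\emph{The centre of $\cZ$ lies in $E$.} If $H$ is central, then $Z_nH\by=HZ_n\by\to0$. If $\by$ and $H\by$ were independent, the non-zero matrices $Z_n$ would tend to zero.

\emph{The algebra $\hat\cZ$ is simple.} Suppose that its radical is non-zero. The common kernel of the radical in $\DD^2$ is then a $\hat\cZ$-invariant line. It is the kernel of a non-zero row $r$ over $R$, taken from an element of the radical. Hence $rZ_n\in\DD r$. Since $rZ_n\by\to0$ and $r\by\neq0$, we get $rZ_n=0$ for large $n$. This cannot hold for a whole basis of $\hat\cZ$. So $\hat\cZ$ is semisimple, and its centre is a field.

\emph{The algebra $\hat\cZ$ is commutative.} Otherwise, by (F3) and the inclusion in $\Mat_2(\DD)$, it is a $2\times2$ matrix algebra over its centre. Let $e_{ij}$ be its matrix units, and choose a polynomial $q\neq0$ with all $q(M)e_{ij}$ in $\cZ$. By (F1), $R^2\cap\ker e_{22}=\xi R$ with $\xi\neq0$. Each central $H\in\cZ$ satisfies $H\xi=\xi f_H$, and the elements $f_H\in R$ commute. By (F2) they lie in the centralizer $\kk[f]$ of $f_M$.

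The matrix $N$ with columns $\xi$ and $q(M)e_{21}\xi$ is invertible over $\DD$, and $N^{-1}\hat\cZ N\subset\Mat_2(\kk(f))$. The columns of $q(M)e_{11}$ and $q(M)e_{12}$ lie in $\xi R$. Hence $q(M)^2=NN'$ with $N'$ over $R$, and $N'N=q(f_M)^2I$. By \eqref{eq:irr} the first entry of $N^{-1}\by$ is non-zero, so this column is proportional to some $(1,\varphi)^T$. The degrees of $N^{-1}Z_nN$ are bounded below. Suitable rows $(p_n,q_n)$ of these matrices therefore have degrees bounded below, while $p_n+q_n\varphi\to0$. Then $\deg q_n$ is ultimately bounded below as well, and $\varphi=-\lim q_n^{-1}p_n\in\kk((f^{-1}))$. So $Y$ is of commutative type, a contradiction.

We have shown that $\cZ=E$. By \eqref{eq:Zn} the function $Z_n$ has a zero of order $i_n\to\infty$ at $\infty_+$. Its only pole must then be $\infty_-\neq\infty_+$, of order at least $i_n$. Again by \eqref{eq:Zn}, $\deg_+Z_n+\deg_-Z_n$ is bounded above, so $\kappa_-\leq\kappa_+$. The matrices $T_nG$ with $M_nG=GM$ show in the same way that $\infty_+\in S$ and $\kappa_+\leq\kappa_-$.
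\end{proof}
This proves part (i) of Theorem~\ref{th:main} and the first assertion of part (ii).

\section{The genus of the curve} \label{sec:genus}
We first replace a matrix over the free algebra by finitely many matrices over $\kk[\tau]$ with the same centralizer.
\begin{Prop} \label{prop:nf}
Let $M\in\Mat_2(R)$ have diagonal entries of degree $d\geq1$ and off-diagonal entries of smaller degree, and let $\tau$ act on $R^2$ as $M$. There are a free $\kk[\tau]$-submodule $V\subset R^2$ with basis $v_{a,l}$, where $a=1,2$ and $0\leq l<d$, a finite family $\cS$ of $\kk[\tau]$-linear operators on $V$, and $\Phi\in\cS$, with the following properties.
\begin{enumerate}
\item[(a)] Restriction to $V$ identifies the centralizer of $M$ with the algebra of $\kk[\tau]$-linear operators commuting with $\cS$.
\item[(b)] Give $\tau^mv_{a,l}$ the weight $md+l$. The members of $\cS$ other than $\Phi$ do not raise weights, and $\Phi v_{a,l}-v_{a,l+1}$ has weight at most $l$. Here $v_{a,d}$ is a non-zero scalar multiple of $\tau v_{a,0}$.
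\end{enumerate}
\end{Prop}
\begin{proof}
\emph{Frames.} Let $c_aw_a$ be the leading term of $M_{aa}$. Write $\be_bw'\prec\be_aw$ if the word $w'$ is shorter than $w$, or if $a=b$ and $w'<w$. Then $\tau^m\be_aw=c_a^m\be_aw_a^mw$ up to $\prec$-smaller monomials.

For $i=(a,l)$ let $p_i$ be the prefix of $w_a$ of length $l$, let $x_i$ be the next letter, and put $i+1=(a,l+1)$. A \emph{frame} is a family of vectors $v_i$, each equal to $\be_ap_i$ plus a $\kk$-combination of $\prec$-smaller monomials. Necessarily $v_{a,0}=\be_a$, and we put $v_{a,d}=c_a^{-1}\tau\be_a$.

Call a term $v_iw$ \emph{normal} if $w$ does not begin with $x_i$. Every monomial is uniquely of the form $\be_aw_a^mp_iw$ with such $w$. Hence the normal terms form a $\kk[\tau]$-basis of $R^2$. For $u\neq0$ let $[u]$ be the largest word $p_iw$ among the normal terms of $u$. Expanding a term which is not normal never increases its word, so $[uw]\leq[u]w$. In particular we have normal expansions
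\begin{equation} \label{eq:rel}
v_ix_i=v_{i+1}+\sum_{j,h}c_{ijh}v_jh,\qquad c_{ijh}\in\kk,
\end{equation}
in which the leading monomial of each $v_jh$ is $\prec\be_ap_ix_i$. Therefore $p_jh<p_ix_i$ and $\deg p_j\leq\deg p_i$.

\emph{Choice of the frame.} Call a term of the sum in \eqref{eq:rel} \emph{bad} if $h$ ends with $x_i$. Give each term of the sum the mark $(p_jh(p_ix_i)^{-1},\deg p_i)$, and order the marks lexicographically. Only finitely many marks are possible. Take a bad term $cv_jh'x_i$ with the largest mark $(r,\deg p_i)$, and replace $v_i$ by $v_i-cv_jh'$. This gives a frame in which the chosen term has disappeared.

An occurrence of $v_iw$ on the right of the relation with index $k$ produces new terms, whose words are at most $p_jh'w=rp_iw$. We have $p_iw\leq p_kx_k$, with equality only when $i=k+1$, and then $\deg p_k<\deg p_i$. Thus all new terms have smaller marks. After finitely many steps we reach a frame without bad terms, and we fix it.

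Let $V_x$ be the $\kk[\tau]$-span of the $v_i$ with $x_i=x$. Put $V=\bigoplus V_x$, with projections $\varepsilon_x$. Relations \eqref{eq:rel} take the form
\begin{equation} \label{eq:Phi}
vx=\sum_h(\Phi_hv)h,\qquad v\in V_x .
\end{equation}
Let $\cS$ consist of the $\varepsilon_x$ and the non-zero $\Phi_h$, and let $\Phi$ correspond to the empty word. Property (b) follows from \eqref{eq:rel}.

\emph{The centralizer.} An operator $G_0$ on $V$ commuting with $\cS$ extends to $R^2$ by $v_iw\mapsto(G_0v_i)w$ on normal terms. The extension commutes with $\tau$, and it is $R$-linear by \eqref{eq:Phi}.

Conversely, let $G$ commute with $M$. For $v\in V_x$ write $Gv=G_0v+G_1v$, where $G_0v$ is the $V_x$-component in the normal basis. From $G(vx)=(Gv)x$ we obtain
\begin{equation} \label{eq:G1}
(G_1v)x=\sum_h\bigl((G_0\Phi_h-\Phi_hG_0)v\bigr)h+\sum_h(G_1\Phi_hv)h .
\end{equation}
The left side consists of normal terms $v_jw$ with $w$ ending in $x$. The first sum consists of normal terms with $w$ not ending in $x$.

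Suppose $G_1\neq0$, and choose $i$ for which $([G_1v_i]p_i^{-1},\deg p_i)=(g,\deg p_i)$ is lexicographically largest. For $v=v_i$ the left side contains a term with the word $gp_ix_i$. In the second sum $[(G_1v_j)h]\leq gp_jh<gp_ix_i$. The contribution $G_1v_{i+1}$ also has smaller words, by the choice of $i$ or, if $i+1=(a,d)$, because $g<gw_a$. So the term on the left cannot cancel. Hence $G_1=0$, and \eqref{eq:G1} says that $G$ commutes with every $\Phi_h$.
\end{proof}

The next lemma is a variant of the usual equality test for linear representations of rational series~\cite{BR}. The difference is that only one letter is counted.
\begin{Lem} \label{lem:traces}
Let $\rho,\rho'$ be irreducible $\kappa$-dimensional representations of a free algebra over an algebraically closed field. Suppose that for one generator $\Phi$ the matrices $\rho(\Phi)$ and $\rho'(\Phi)$ have the same minimal polynomial $\chi$, of degree $\kappa$. If $\tr\rho(w)=\tr\rho'(w)$ for all words $w$ with fewer than $3\kappa$ letters $\Phi$, then $\rho\cong\rho'$.
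\end{Lem}
\begin{proof}
Let $s$ be a root of $\chi$ and put $\Pi(z)=\chi(z)/(z-s)$. Then $\Pi(\Phi)$ has rank one in both representations, say $\rho(\Pi(\Phi))=\xi\eta$ and $\rho'(\Pi(\Phi))=\xi'\eta'$. Hence $\eta\rho(w)\xi=\eta'\rho'(w)\xi'$ for all $w$ with at most $2\kappa$ letters $\Phi$.

Let $H_j$ be spanned by the vectors $(\rho(w)\xi,\rho'(w)\xi')$, where $w$ has at most $j$ letters $\Phi$. These spaces are non-zero and grow strictly until they become invariant. So $H_{2\kappa-1}$ is invariant. It is annihilated by $(\eta,-\eta')$ and projects onto both summands. It is therefore the graph of an isomorphism.
\end{proof}

\begin{Prop} \label{prop:genus}
If $Y$ is not of commutative type, then some $t\in\cO$ has simple poles at $\infty_\pm$, and $\cC$ has genus at most one.
\end{Prop}
\begin{proof}
Put $\kappa=\kappa_\pm$, and let $L_m\subset\cO$ be the space of functions with poles of order at most $m$. Since $E$ contains a non-zero ideal of $\cO$, there is $M\in E$ with $\deg_+M=\deg_-M=d>0$. By Lemma~\ref{lem:red}, Proposition~\ref{prop:nf} applies to a conjugate of $M$. Put $\hat V=\kk(\tau)\otimes V$. By Proposition~\ref{prop:dich},
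\begin{equation} \label{eq:commutant}
\text{the $\kk(\tau)$-linear operators on $\hat V$ commuting with $\cS$ form the field $F$.}
\end{equation}
The function $\tau=M$ has degree $2d/\kappa$ on $\cC$, so $\dim_F\hat V=\kappa$.

Extend either of $\deg_\pm$ to an algebraic closure of $F$; in both cases $\deg\tau=d$. Let $w$ be a word in $\cS$ with $j$ letters $\Phi$. Its eigenvalues are integral over $\kk[\tau]$. By (b), its matrix in the basis $\tau^{-l/d}v_{a,l}$ has degree at most $j$, and so have its eigenvalues. Therefore
\begin{equation} \label{eq:trace}
\tr_Fw\in L_{\lfloor j/\kappa\rfloor}.
\end{equation}
By (b) again, $V$ is a free $\kk[\Phi]$-module of rank two. Thus $\dim_\kk V/\Phi V=2$, and the determinant of $\Phi$ over $\kk[\tau]$ is quadratic in $\tau$. It has degree $2d$, so each of the $2d$ eigenvalues of $\Phi$ has degree exactly one.

Let $\chi$ be the characteristic polynomial of $\Phi$ over $F$. Its coefficients lie in $L_1$, and $t=\chi(0)$ has simple poles at $\infty_\pm$. It is irreducible, because the constant term of a proper monic factor would have degree outside $\kappa\ZZ$. So $\hat V$ is an irreducible representation of $\cS$ over $F$. By \eqref{eq:commutant} it is absolutely irreducible.

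Suppose that the genus is at least two. The quadratic extension $F/\kk(t)$ is separable, since $t$ has two distinct poles. Let $\iota$ be its involution. By the theorems of Riemann--Roch and Clifford, $L_2$ is spanned by $1,t,t^2$, so $\iota$ fixes it pointwise. As $E$ has finite codimension in $\cO$, we may repeat the construction with $M\in E\cap\kk[t]$. Then $\iota(\tau)=\tau$.

Write the operators of $\cS$ as matrices over $F$ and apply $\iota$ to their entries. By \eqref{eq:trace}, Lemma~\ref{lem:traces} applies to the original representation and to the new one. They are equivalent over the algebraic closure, hence over $F$. This gives an $\iota$-semilinear bijection of $\hat V$ commuting with $\cS$. It is $\kk(\tau)$-linear but not $F$-linear, which contradicts \eqref{eq:commutant}.
\end{proof}
Together with Lemma~\ref{lem:comm}, this completes part (ii) and proves the bound in part (iv).

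\section{Periodic continued fractions} \label{sec:per}
\begin{Lem} \label{lem:fixed}
Let $R=\kk\langle\cX\rangle$ and $W\in\DD$. If $T(1,W)^T=(1,W)^T\lambda$ with $T\in GL_2(R)$ and $\deg\lambda<0$, then $W$ is regular and quasi-periodic.
\end{Lem}
\begin{proof}
We have $T^j(1,W)^T\to0$, so $W\notin R$. For large $j$ a row $(p,q)$ of $T^j$ satisfies $\deg(p+qW)<0$, and $q\neq0$. This row annihilates a column of $T^{-j}$. By (F1) there is $b\in R$ with $\deg(p+qb)<\deg q$, whence $\deg(W-b)<0$. The element $(W-b)^{-1}$ satisfies the hypothesis with a conjugate of $T$, so the expansion never stops. By \eqref{eq:T} it converges to $W$. Now apply Proposition~\ref{prop:Pell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts \textup{(iii)} and \textup{(iv)}]
A non-scalar unit of $E$ has a non-zero divisor supported at $\infty_\pm$. Such a unit exists exactly when the points are distinct and a non-zero multiple of $\infty_+-\infty_-$ is principal on $\operatorname{Spec}E\cup\{\infty_\pm\}$. So (iii) follows from Proposition~\ref{prop:Pell}.

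In genus zero with $\infty_+\neq\infty_-$ we have $\cO=\kk[u,u^{-1}]\subset\Mat_2(\DD)$, where $\deg_+u<0$. Let $u_1,\dots,u_m$ generate $\cO$ as an $E$-module, and take $c\neq0$ with $c\,\cO\subset E$. The right $R$-module $\Lambda=\{v\in R^2:\cO v\subset R^2\}$ is isomorphic to the module of solutions $(v,v_1,\dots,v_m)$ over $R$ of the system $(cu_i)v=cv_i$. By (F1) the latter is a free direct summand of a free module. Its basis stays independent over $\DD$, where the solution space has dimension two. Since $\Lambda\supset cR^2$, we get $\Lambda=NR^2$ with $N\in\Mat_2(R)$ invertible over $\DD$.

Now $T=N^{-1}uN$ belongs to $GL_2(R)$. It has the eigenvector $N^{-1}\by$ with eigenvalue of negative degree. This vector is not proportional to $\be_2$, because $T^j\be_2$ cannot tend to zero. Lemma~\ref{lem:fixed} completes the proof.
\end{proof}

\begin{Cor}
Let $\kk$ be algebraic over a finite field and $R=\kk\langle\cX\rangle$. A simple regular continued fraction is ultimately periodic if and only if it is quadratic and non-degenerate over the algebraic closure of $\kk$.
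\end{Cor}
\begin{proof}
Over the algebraic closure of a finite field all points of a generalized Jacobian are torsion. In \eqref{eq:qp} the scalar $\alpha\beta$ is a root of unity, so a multiple of $2P$ is a period.
\end{proof}

If rational expressions are admitted as coefficients, the torsion condition disappears. The iteration below is of the kind considered in~\cite{BusbyFair}; the two points at infinity provide an equation for which it converges.
\begin{Cor}
Every non-degenerate $Y$ in Theorem~\ref{th:main} is the limit of an ultimately periodic fraction \eqref{eq:CF} of period one, with coefficients in the division ring generated by $R$.
\end{Cor}
\begin{proof}
Choose $M\in E$ with $\deg\mu<0<\deg\lambda$. Here $\lambda=C+AY$ and $\mu=-B-YA$, so $A\neq0$. Put
\begin{equation*}
b=\lambda+A\mu A^{-1}=C-ABA^{-1},\qquad a=-A\mu A^{-1}\lambda=ABA^{-1}C-AD .
\end{equation*}
Then $\lambda=b+a\lambda^{-1}$ and $Y=-BA^{-1}+A^{-1}a\lambda^{-1}$. As $\deg a<2\deg b$, the map $z\mapsto b+az^{-1}$ is a contraction on the elements of degree $\deg b=\deg\lambda$.
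\end{proof}

We close with the Galois theorem, for arbitrary $\kk$ and $\cA$. Let $Y$ be quasi-periodic, and take $M\in E$ with $\deg\mu<0<\deg\lambda$. The line through $\be_2+\by h$ is $M$-invariant if and only if $A+\lambda h=h\mu$. This equation has the unique solution $h=-\sum_{j\geq0}\lambda^{-j-1}A\mu^j$, which is non-zero since $A\neq0$. The proof of commutativity in Proposition~\ref{prop:curve} works over any field, so the line is invariant under all of $E$. It defines the \emph{conjugate} $Y'=Y+h^{-1}$, the only other common root of the equations of $Y$. For strictly periodic fractions the expansion of this root was found in \cite[Section 8]{Doliwa}.
\begin{Prop}
A quasi-periodic $Y$ satisfies \eqref{eq:qp} with $n=0$ if and only if $\deg Y>0>\deg Y'$.
\end{Prop}
\begin{proof}
We follow the classical argument. By uniqueness, the conjugates of the tails satisfy $Y_n'=b_n+(Y'_{n+1})^{-1}$, and \eqref{eq:qp} implies $Y'_{n+P}=\alpha Y_n'\beta$. Since $T_n^{-1}(\be_2+\by h)=T_n^{-1}\be_2+o(1)$, formulas \eqref{eq:T} give $\deg Y_n'<0$ for large $n$. If \eqref{eq:qp} holds with $n=0$, the degrees of $Y_k$ and $Y_k'$ are $P$-periodic, and the inequalities follow.

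Conversely, the inequalities give $\deg Y_n'<0$ for all $n$ by induction. So $b_n$ is the integer part of $-(Y_{n+1}')^{-1}$. If \eqref{eq:qp} holds with $n\geq1$, we obtain $b_{n+P-1}=\beta^{-1}b_{n-1}\alpha^{-1}$, and then $Y_{n+P-1}=\beta^{-1}Y_{n-1}\alpha^{-1}$. We descend in this way to $n=0$.
\end{proof}

\section{Non-periodic quadratic continued fractions} \label{sec:ex}
The following two examples over $\CC$ prove the last assertion of Theorem~\ref{th:main}.

\begin{Ex}[genus zero]
Let $\cX=\{x,r_1,r_2,r_3\}$, with indices taken modulo three, and
\begin{equation*}
Y=\Bigl[r_1,\frac{x}{1\cdot2},4r_2,\frac{x}{2\cdot3},\dots,n^2r_n,\frac{x}{n(n+1)},\dots\Bigr].
\end{equation*}
For a quasi-periodic fraction over $\kk\langle\cX\rangle$ the products $b_kb_{k+1}$ are ultimately periodic. Here their coefficients include all numbers $n/(n+1)$, so $Y$ is not quasi-periodic.

Let $u_n,u_n'$ be the columns of $T_{2n-1}$. Then
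\begin{equation*}
n(n+1)(u_{n+1}-u_n)=u_n'x,\qquad u_n'-u_{n-1}'=n^2u_nr_n .
\end{equation*}
The vectors $v_n=nu_n$ therefore satisfy the periodic recurrence $v_{n+1}-2v_n+v_{n-1}=v_nr_nx$. So there is $T\in GL_2(\DD)$ with $Tv_n=v_{n+3}$. It preserves the limit $\by\DD$ of the lines $v_n\DD$, and $\deg_\pm T=\pm6$.

For $G=(T-1)^2$ or $G=T(T-1)^2$, the vector $Gv_n$ is a sum of second differences, so it lies in $R^2x$. Thus $Gu_1,Gu_1'\in R^2$, and $G\in E(Y)$. Hence $Y$ is quadratic and $T\in F$. Both $T$ and $T^{-1}$ lie in $\cO$: the first is integral over $E$, and the second is a root of $z^2-(2+G)z+1$ with $G=T^{-1}(T-1)^2$, which belongs to $E$ by the same argument applied to $u_4,u_4'$. By Lemma~\ref{lem:lm}, $\kappa_\pm$ are multiples of six. So $T$ has a single simple pole, and the genus is zero.

If $Y$ were of commutative type, the eigenvalues $\lambda,\mu$ of $NN'$ would both be conjugate to $p(f)$, where we may take $p$ non-constant. But their leading monomials are positive powers of $xr_2xr_3xr_1$ and of $r_1xr_3xr_2x$, and these are not conjugate in $\Gamma$.
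\end{Ex}

\begin{Ex}[genus one]
We reverse the construction of Section~\ref{sec:genus}.

\emph{The curve.} Put $\xi=t+1$ and let $\cO=\CC[t,\zeta]$, where $\zeta^2-t^2\zeta+\xi^3=0$. Let $F$ be its field of fractions. The discriminant $t^4-4(t+1)^3$ has simple roots, so the curve is smooth of genus one, with two points at infinity. We normalize $\deg_\pm t=7$. With $u=\zeta-t$, the functions
\begin{equation*}
\mathsf x=4(u-1),\qquad \mathsf y=8(4-u)t+8u+12
\end{equation*}
identify the curve with $\mathsf y^2=\mathsf x^3+16\mathsf x+16$. The points at infinity go to the origin and to one of $(12,\pm44)$. Since $44^2$ does not divide $4\cdot16^3+27\cdot16^2=2^8\cdot91$, the latter point has infinite order by the Nagell--Lutz theorem. Thus all units of $\cO$ are constant.

\emph{The operators.} Consider the matrices of rank two
\begin{equation*}
P_1=\begin{pmatrix}0&1&-t/\xi\\0&0&1\\0&0&0\end{pmatrix},\qquad
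P_2=\begin{pmatrix}0&0&0\\ \zeta/\xi&0&0\\ t&(t^2-\zeta)/\xi&0\end{pmatrix}.
\end{equation*}
They satisfy
\begin{equation*}
P_1^2=e_{13},\qquad P_2^2=\xi e_{31},\qquad \tr P_1P_2=0,\qquad \tr P_1^2P_2=t=-\tr P_1P_2^2 .
\end{equation*}
The $\CC(t)$-algebra they generate contains all matrix units and $\zeta$, so it is $\Mat_3(F)$. On the seven-dimensional space $\hat V=F^3\oplus P_1F^3\oplus P_2F^3$ define
\begin{equation*}
\Phi(u_0,u_1,u_2)=(u_1+u_2,\;P_1u_0,\;P_2u_0+u_2).
\end{equation*}
Let $\varepsilon$ be the projection on the first summand, and $\varepsilon'=1-\varepsilon$. Then
\begin{equation} \label{eq:PQ}
\varepsilon\Phi\varepsilon=0,\qquad \varepsilon\Phi\varepsilon'\Phi\varepsilon=P:=P_1+P_2,\qquad \varepsilon\Phi(\varepsilon'\Phi)^m\varepsilon=Q:=P_2\quad(m\geq2).
\end{equation}
The first summand generates $\hat V$, and no non-zero invariant subspace lies in $\ker\varepsilon$. Hence $\Phi$ and $\varepsilon$ generate $\operatorname{End}_F\hat V$ over $\CC(t)$. Taking a Schur complement gives
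\begin{equation*}
\det(z-\Phi)=z^2(z-1)^2\det\Bigl(z-\frac{P_1}{z}-\frac{P_2}{z-1}\Bigr)=z^5(z-1)^2+t .
\end{equation*}
A root $z$ has degree one at both points at infinity, so this polynomial is irreducible over $F$. We identify $\hat V$ with the field $F(z)$, in which $\Phi$ acts as $z$. This field is quadratic over $\CC(z)$, and $\deg_\pm\sum_{i<7}a_iz^i=\max(\deg_\pm a_i+i)$ for $a_i\in F$.

\emph{The traces.} By Teranishi's theorem~\cite{Teranishi}, the invariants of two complex $3\times3$ matrices $P,Q$ are integral over the algebra generated by the traces of
\begin{equation*}
P,\ Q,\ P^2,\ PQ,\ Q^2,\ P^3,\ Q^3,\ P^2Q,\ PQ^2,\ P^2Q^2 .
\end{equation*}
In our case the first seven traces vanish, and the last three are $-t,-t,\xi$. Give $P$ weight two and $Q$ weight three. Each of the ten traces lies in $\cO$ and has degrees at most its weight. The integral equations may be taken homogeneous, so the same holds for the trace of every word in $P,Q$. Words passing only through $\varepsilon'$ have constant traces. By \eqref{eq:PQ}, a word $w$ in $\Phi,\varepsilon$ with $j(w)$ letters $\Phi$ therefore satisfies
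\begin{equation*}
\tr_Fw\in\cO,\qquad\deg_\pm\tr_Fw\leq j(w).
\end{equation*}

Choose words $w_i$ forming a basis of $\operatorname{End}_F\hat V$, and let $w_i^*$ be the dual basis for the trace form. The formula $w=\sum\tr_F(ww_i)w_i^*$ has two consequences. First, the words span a finitely generated $\cO$-module. Hence there is a non-zero finitely generated $\cO$-submodule $V\subset\hat V$ invariant under $\Phi$ and $\varepsilon$. It is free of rank two over $\CC[z]$. Second, for either sign the quantity $\|v\|=\sup_w(\deg_\pm wv-j(w))$ is finite. It satisfies $\|\varepsilon v\|\leq\|v\|$ and $\|zv\|\leq\|v\|+1$, whence $\|av\|\leq\deg_\pm a+\|v\|$ for $a\in F(z)$. Applying this also to $a^{-1}$ gives $\|v\|=\deg_\pm v+\|1\|$. So $\varepsilon$ does not raise $\deg_\pm$.

\emph{The classical expansion.} Apply the one-variable continued fraction algorithm, with respect to $\deg_-$, to a basis of $V$ over $\CC[z]$. It gives bases $(\psi_{n-2},\psi_{n-1})$ with
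\begin{equation*}
\psi_n=\psi_{n-2}+\beta_n(z)\psi_{n-1},\qquad \deg\beta_n=\deg_-\psi_{n-2}-\deg_-\psi_{n-1}\geq1 .
\end{equation*}
The sum $\deg_++\deg_-$ is the degree of the norm to $\CC(z)$, and it is bounded below on $V\setminus0$. So $\deg_+\psi_n$ increases at some step, and then at all later steps. Renumber the sequence so that it increases from $\psi_{-2}$ on.

Let $V_{n,j}$ consist of the combinations of $\psi_{n-2},\psi_{n-1}$ with coefficients of degree at most $j$. Comparing the degrees of the two coefficients gives
\begin{equation*}
V_{n,j}=\{v\in V:\deg_+v\leq\deg_+\psi_{n-1}+j,\ \deg_-v\leq\deg_-\psi_{n-2}+j\}.
\end{equation*}
For $j<\deg\beta_n$ the subspace $\CC[z]_{\leq j}\psi_{n-1}$ of $V_{n,j}$ is defined by $\deg_-v<\deg_-\psi_{n-2}$. All these spaces are therefore invariant under $\varepsilon$.

\emph{The non-commutative expansion.} Let $R=\CC\langle x,x'\rangle$. Since $V_{0,j+1}=V_{0,0}\oplus zV_{0,j}$, there is a unique linear map $\theta\colon V\to R^2$ with
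\begin{equation*}
\theta(\psi_{-2})=\be_1,\qquad\theta(\psi_{-1})=\be_2,\qquad\theta(zv)=\theta(\varepsilon v)x+\theta(\varepsilon'v)x' .
\end{equation*}
For each $j<\deg\beta_n$ there is an eigenvector $a(z)\psi_{n-1}$ of $\varepsilon$ with $\deg a=j$. Under $\theta$, multiplication of an eigenvector by $z$ becomes multiplication by a letter. By induction on $j$ we get $\theta(\beta_n\psi_{n-1})=\theta(\psi_{n-1})b_n$ with $b_n\in R$ and $\deg b_n=\deg\beta_n$. Put $Y=[b_0,b_1,\dots]$. Then $T_n$ has columns $\theta(\psi_{n-2}),\theta(\psi_{n-1})$, and induction on $j$ shows that $T_n^{-1}\theta(V_{n,j})$ has degree at most $j$.

Choose a basis of $V$ of eigenvectors of $\varepsilon$, adapted to the filtration $V_{0,j}$. It has two vectors at each level. Consider the terms $\theta(v)w$, where $v$ is a basis vector and $w$ does not begin with the letter of $v$. Those for which the level of $v$ plus the length of $w$ is at most $j$ span the columns of degree at most $j$. Their number is $2(2^{j+1}-1)$, which is the dimension of that space. So these terms form a basis of $R^2$.

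As in Proposition~\ref{prop:nf}, the action of $\cO$ on $V$ now extends to an embedding $\cO\subset\Mat_2(R)$. Each $G\in\cO$ maps $V_{n,0}$ into $V_{n,j}$ with $j$ independent of $n$. Thus $T_n^{-1}GT_n$ has bounded degree, and
\begin{equation*}
\ty G\by=(\ty T_n)(T_n^{-1}GT_n)(T_n^{-1}\by)\to0 .
\end{equation*}
Therefore $\cO\subset E(Y)$.

Finally let $G\in\cZ(t)$. Identity \eqref{eq:G1} holds with only the empty word $h$. The words occurring in $G_1V$ have bounded length, because $V$ is finitely generated over $\CC[t]$. Comparing the longest ones gives $G_1=0$. So $G$ acts on $V$ and commutes with $t$, $\Phi$ and $\varepsilon$, whence $G\in\cO$. We conclude that $E(Y)=\cZ(t)=\cO$.

The curve of $Y$ thus has genus one, and $Y$ is not quasi-periodic by Proposition~\ref{prop:Pell}. If $Y$ were of commutative type, then $f$ and $t$ would have the same polar divisor. We would get $t\in\CC+\CC f$, and $\cZ(t)$ would be non-commutative by Lemma~\ref{lem:comm}.
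\end{Ex}

\section{Conclusion}
The Serret and Galois theorems hold in both directions for regular non-commutative continued fractions. The Lagrange theorem holds for fractions built from symbols and, outside the degenerate case, over finite fields. In general it is governed by a torsion condition, as in Abel's theory. Unless the fraction comes from one variable, this condition is imposed on a rational or an elliptic curve.

Two restrictions remain. We considered regular elements only, and a general Mal'cev--Neumann series need not have an integer part in $R$. We also took the coefficients of \eqref{eq:quad} from $R$, and we do not know whether allowing all rational expressions enlarges the class of regular quadratic elements. It would also be interesting to classify the elliptic examples, and to write the evolution of their partial quotients as a discrete integrable system.

\begin{thebibliography}{99}

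\bibitem{Abel} N.~H. Abel, \emph{\"Uber die Integration der Differential-Formel $\rho\,dx/\sqrt R$, wenn $R$ und $\rho$ ganze Functionen sind}, J. Reine Angew. Math. \textbf{1} (1826), 185--221.

\bibitem{Bergman} G.~M. Bergman, \emph{Centralizers in free associative algebras}, Trans. Amer. Math. Soc. \textbf{137} (1969), 327--344.

\bibitem{BR} J.~Berstel, C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{BusbyFair} R.~C. Busby, W.~Fair, \emph{Iterative solution of spectral operator polynomial equations and a related continued fraction}, J. Math. Anal. Appl. \textbf{50} (1975), 113--134.

\bibitem{Cohn} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{DerksenVolcic} H.~Derksen, J.~Vol\v{c}i\v{c}, \emph{Invariants of finite groups acting on (free) skew fields}, arXiv:2512.03223.

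\bibitem{Doliwa} A.~Doliwa, \emph{Non-commutative double-sided continued fractions}, arXiv:1905.10429.

\bibitem{Doliwa-HP} A.~Doliwa, \emph{Non-commutative Hermite--Pad\'e approximation and integrability}, arXiv:2202.00782.

\bibitem{DoliwaSiemaszko} A.~Doliwa, A.~Siemaszko, \emph{Integrability and geometry of the Wynn recurrence}, arXiv:2201.01749.

\bibitem{LV} A.~Lukyanenko, J.~Vandehey, \emph{A geometric proof of Lagrange's theorem for continued fractions}, arXiv:2603.12425.

\bibitem{Miasnikov} N.~Miasnikov, \emph{Centralizers in free group algebras and nonsingular curves}, arXiv:1611.03555.

\bibitem{MM} A.~G. Myasnikov, N.~A. Miasnikov, \emph{Centralizers in free group algebras: the curve is always a line}, arXiv:2612.02789.

\bibitem{Schmidt} W.~M. Schmidt, \emph{On continued fractions and diophantine approximation in power series fields}, Acta Arith. \textbf{95} (2000), 139--166.

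\bibitem{Teranishi} Y.~Teranishi, \emph{The ring of invariants of matrices}, Nagoya Math. J. \textbf{104} (1986), 149--161.

\bibitem{Volcic} J.~Vol\v{c}i\v{c}, \emph{Eigenvalues of noncommutative rational functions}, arXiv:2612.35832.

\bibitem{Wedderburn} J.~H.~M. Wedderburn, \emph{On continued fractions in non-commutative quantities}, Ann. of Math. \textbf{15} (1913/14), 101--105.

\bibitem{Wynn} P.~Wynn, \emph{Continued fractions whose coefficients obey a non-commutative law of multiplication}, Arch. Rational Mech. Anal. \textbf{12} (1963), 273--312.

\bibitem{Zannier} U.~Zannier, \emph{Hyperelliptic continued fractions and generalized Jacobians}, arXiv:1602.00934.

\end{thebibliography}

\end{document}
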